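\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\tU}{\widetilde U}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\title[Singular Faber--Krahn minimizers]{Existence of singular Faber--Krahn minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among the subsets of given volume of a bounded domain $D\subset\R^n$, there is one with least first Dirichlet eigenvalue. Its free boundary is known to be smooth outside a small closed set. We show that this set can be nonempty. For every $n\ge7$ we construct a smooth domain $D$, diffeomorphic to a ball, and a volume for which the optimal set is unique and has exactly one singular point in $D$. The singularity is modelled on the De Silva--Jerison cone.
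\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^n$ be a smooth bounded domain, called the \emph{box}, and let $0<m<|D|$. We study the problem
\begin{equation}\label{FK}
\min\{\lambda_1(\Omega):\ \Omega\subset D\text{ quasi-open},\ |\Omega|=m\},
\end{equation}
where $\lambda_1$ is the first Dirichlet eigenvalue of the Euclidean Laplacian. Solutions are called \emph{Faber--Krahn minimizers}, and $D\cap\p\Omega$ is their \emph{free boundary}.

Brian\c con and Lamboley \cite{BL} proved that the free boundary is analytic outside an $\mathcal H^{n-1}$-null set. Russ, Trey and Velichkov \cite{RTV} and Lamboley and Sicbaldi \cite{LS} showed that this singular set is empty for $n<k^*$, discrete for $n=k^*$, and of dimension at most $n-k^*$ in general. Here $k^*$ is the first dimension in which the Alt--Caffarelli functional has a singular minimizing cone. One has $5\le k^*\le7$ by \cite{JS,DJ}, and a proof that $k^*=7$ is given in the recent preprint \cite{OAI}.

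These results leave open whether a solution of \eqref{FK} is ever singular. The known singular free boundaries, such as those in \cite{DJ,FTW,Je}, solve a local problem for harmonic functions. In \eqref{FK} there are no boundary values to prescribe, the equation is $-\Delta u=\lambda u$, and all sets of the same volume compete. A similar gap separated the Simons cone from the isoperimetric problem until Niu \cite{Niu} constructed singular isoperimetric regions for suitable Riemannian metrics; see also \cite{MSN}. We adapt that construction to \eqref{FK}, keeping the metric flat.

\begin{Theorem}[Singular Faber--Krahn minimizers]\label{main}
For every $n\ge7$ there are a smooth bounded domain $D\subset\R^n$, diffeomorphic to a ball and containing the origin, and a volume $m\in(0,|D|)$, such that \eqref{FK} has a unique solution $\Omega$ up to null sets. The free boundary of $\Omega$ contains the origin and is smooth elsewhere. At the origin the first eigenfunction has a unique blow-up, which is a positive multiple of the singular De Silva--Jerison cone $U$.
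\end{Theorem}

\begin{Remark}\hfill
\begin{itemize}
\item To our knowledge, these are the first solutions of \eqref{FK}, in any dimension, with a singular point inside the box. Given $k^*=7$, the range $n\ge7$ is optimal. Our proof does not use \cite{OAI}.
\item The set $\Omega$ is also the unique minimizer of $\lambda_1+\Lambda|\cdot|$ in $D$, for some $\Lambda>0$.
\item For $7\le n\le13$ we use barriers from \cite{DJ,FTW}, whose verification there is numerical. For $n\ge14$ we check explicit barriers by hand.
\item Our singularities are isolated. We do not show that the bound $n-7$ on the dimension is attained when $n>7$.
\end{itemize}
\end{Remark}

\subsection*{Idea of the construction}
The construction in \cite{Niu} has two ingredients. The first is Smale's observation \cite{Sm} that a strictly stable and strictly minimizing cone gives local uniqueness of minimizers. The second is a long tube, which carries almost all the volume and forces every global minimizer into the region where local uniqueness holds.

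Our box is a biconcave lens of radius comparable to $L$, with thickness of order one at its center. Between the radii $4$ and $L$ it is a cone slightly narrower than $\{U>0\}$. This part is conformally a tube of length about $\log L$. Along it the gradient of the eigenfunction grows like a small positive power of the radius. Volume can therefore be removed cheaply only near the center, and there every minimizer is close to $U$ (Section~\ref{sec:box}).

With the metric fixed, we cannot prescribe an exact singular solution in advance. Instead we vary the price of volume. When it is high the minimizer has a hole at the center, and when it is low the hole is filled. In Section~\ref{sec:proof} we apply Smale's blow-up argument to the difference of two minimizers. It shows that they cannot jump from one behavior to the other, so the hole closes through a singular point.

\section{Preliminaries}\label{sec:prelim}

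\subsection*{The De Silva--Jerison cone}
Fix $n\ge7$. Write $x=(x',x_n)$, $s=|x'|$, $r=|x|$, $x_n=r\sin\theta$ and $e_s=(x'/s,0)$. Let $G=O(n-1)\times O(1)$. A function $r^\beta h(\theta)$ is harmonic exactly when
\begin{equation}\label{ode}
h''-(n-2)\tan\theta\,h'+\beta(\beta+n-2)h=0 .
\end{equation}
Let $f$ be an even solution with $\beta=1$ and $f(0)>0$. As a power series in $\sin^2\theta$, the function $f/f(0)$ begins with $1-\frac{n-1}2\sin^2\theta$, and all later coefficients are negative. So $f$ decreases to a first zero $\theta_0$, and
\begin{equation}\label{angle}
\sin^2\theta_0<2/(n-1).
\end{equation}
Normalize $f'(\theta_0)=-1$. Put $U=rf(\theta)$ in $\cC=\{|\theta|<\theta_0\}$ and $U=0$ elsewhere. Let $\tU=U-\dist(\cdot,\cC)$. Note that $\p_sU=f\cos\theta-f'\sin\theta$ is positive on $\overline\cC\setminus\{0\}$.

The linearized problem at $U$ is
\[
\cL\psi:=\big(\Delta\psi,\ (\p_\nu\psi+H\psi)|_{\p\cC}\big)=0,\qquad H=(n-2)\tan\theta_0/r,
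\]
where $\nu$ is the inner normal. Its homogeneous $G$-invariant solutions have degrees $\beta$ with $\beta(\beta+n-2)=\nu_j$. Here $\nu_1<\nu_2<\cdots$ are the eigenvalues of a Robin problem for even functions of $\theta$. Let $\varphi>0$ be the first eigenfunction.

The cone is strictly stable for all $n\ge7$ \cite{FTW}. Thus $\nu_1$ gives two degrees $-\gamma,-\gamma'$ with $0<\gamma<\frac{n-2}2<\gamma'<n-2$, and
\begin{equation}\label{stable}
\int_\cC|\nabla\psi|^2-\int_{\p\cC}H\psi^2\ \ge\ \kappa_n\int_\cC\big(|\nabla\psi|^2+r^{-2}\psi^2\big)
\end{equation}
for all Lipschitz $\psi$ with compact support in $\overline\cC\setminus\{0\}$. The second even eigenfunction vanishes somewhere in $(0,\theta_0)$. It is therefore a Dirichlet eigenfunction of a narrower band, and $\nu_2>n-1$. Hence
\begin{equation}\label{gap}
-\gamma\text{ is the only $G$-invariant degree in }\big[-\tfrac{n-2}2,\,1\big].
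\end{equation}

\begin{Definition}
A function $v$ is \emph{$\eta$-flat at scale $\rho$} if
\[
(\tU-\eta\rho)^+\le v\le(\tU+\eta\rho)^+\quad\text{in }B_{8\rho}.
\]
It has \emph{displacement} $\zeta$ on $\{\rho\le r\le R\}$ if $\zeta$ is a function with H\"older continuous gradient on $\overline\cC\cap\{\rho\le r\le R\}$, the map $\Phi_\zeta(x)=x+\zeta(x)e_s$ satisfies $v\circ\Phi_\zeta=U$, and its image contains $\spt v\cap\{2\rho\le r\le R/2\}$. The \emph{size} of $\zeta$ is $\sup(|\zeta|/r+|\nabla\zeta|)$. Displacements relative to other reference functions on nearby cones are defined in the same way.
\end{Definition}

\subsection*{The penalized problem}
Let $J(V;B)=\int_B|\nabla V|^2+|\{V>0\}\cap B|$ be the Alt--Caffarelli functional. A \emph{minimizer in $D'$} is a function $V\ge0$ that vanishes outside $D'$ and minimizes $J$ in every ball, among such functions with the same values outside the ball. It is \emph{global} if $D'=\R^n$.

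For a box $D$ and $\Lambda>0$, the functional $\lambda_1(\Omega)+\Lambda|\Omega|$ attains its minimum among quasi-open subsets of $D$. A \emph{state} is a nonnegative first eigenfunction $v$ of a minimizing set, extended by zero and normalized by $\Lambda\int v^2=1$. The minimizing set equals $\{v>0\}$ up to a null set. If $\lambda$ is the eigenvalue, then in the viscosity sense \cite{RTV}
\begin{equation}\label{EL}
\begin{gathered}
\Delta v+\lambda v=0\ \text{ in }\{v>0\},\\
|\nabla v|=Q\ \text{ on }\p\{v>0\}\cap D,\qquad |\nabla v|\ge Q\ \text{ on }\p\{v>0\}\cap\p D,
\end{gathered}
\end{equation}
with $Q=1$. If $\tilde v\in H^1_0(D)$ is nonnegative and agrees with $v$ outside a ball $B$, then minimality reads
\begin{multline*}
\int_B(|\nabla\tilde v|^2-\lambda\tilde v^2)-\int_B(|\nabla v|^2-\lambda v^2)\\
+\Big(1+\Lambda\int_B(\tilde v^2-v^2)\Big)\big(|\{\tilde v>0\}|-|\{v>0\}|\big)\ge0 .
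\end{multline*}
So states almost minimize $J$. We use two standard parts of the regularity theory.

\smallskip
\noindent\textbf{(R1) Lipschitz bounds, nondegeneracy and compactness} \cite{AC,BL,RTV}.
Solutions of \eqref{EL} with $Q\le1$ are locally Lipschitz, with bounds depending on the local $L^2$ norm, on a bound for $\lambda$, and on the local geometry of $\p D$. Let $v_j$ be states with $\lambda_j,\Lambda_j\to0$, and let $0<\rho_j\le1$. Suppose that $v_j(\rho_j\,\cdot)/\rho_j$ is bounded in $L^2_{\rm loc}$, and that the rescaled boxes converge locally smoothly to $D'$, possibly $\R^n$. Then a subsequence converges locally uniformly to a minimizer in $D'$, and the supports converge locally in the Hausdorff sense. If instead the box is fixed and $\Lambda_j\to\Lambda>0$, a subsequence of $v_j$ converges in the same way to a state.

\smallskip
\noindent\textbf{(R2) Flatness implies regularity} (\cite{DS} in the interior and \cite{CLS} at $\p D$; see \cite{RTV} for their use with \eqref{EL}).
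For every $\omega>0$ there is $\eta>0$ with the following property. Let $v$ solve \eqref{EL} in $A=\{1/8<r<8\}$, with $0<Q\le1$, $0\le\lambda\le\eta$, and a fixed $C^3$ bound on $\p D\cap A$. If $(\tU-\eta)^+\le v\le(\tU+\eta)^+$ in $A$, then $v$ has a displacement of size at most $\omega$ on $\{1/2\le r\le2\}$, and the boundary conditions hold there pointwise. For global minimizers, the higher derivatives of the displacement are small as well.

\subsection*{Barriers and the foliation}
For $0<\mu<n-2$, let $g>0$ be an even solution of \eqref{ode} with $\beta=-\mu$. Put
\[
\Psi=r^{-\mu}g(\theta),\qquad p=g'/g,\qquad \ell=p-(n-2)\tan\theta .
\]
Green's formula for $g$ and $\varphi$ shows that $\ell(\theta_0)>0$ exactly when $\gamma<\mu<\gamma'$. On $\{U=\Psi\}$ we have
\[
|\nabla(U-\Psi)|^2=\cG(\theta):=(1+\mu)^2f^2+(pf-f')^2 ,
\]
and $\cG(\theta_0)=1$, $\cG'(\theta_0)=-2\ell(\theta_0)$.

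\begin{Theorem}[cf. \cite{DJ,FTW}]\label{barriers}
For every $n\ge7$ the following hold.
\begin{enumerate}
\item[(a)] There is $\mu\in(\gamma,\gamma')$ such that $\cG>1$ on $(-\theta_0,\theta_0)$. That is, $(U-\Psi)^+$ is a strict subsolution of the one-phase problem.
\item[(b)] There are a viscosity supersolution $S$ of the one-phase problem on $\R^n$, and constants $\kappa>0$ and $0<\mu'<\gamma'$, such that $S\ge(\tU+\kappa(1+r)^{-\mu'})^+$ and $\rho S(\cdot/\rho)\to U$ as $\rho\to0$.
\end{enumerate}
In particular, $U$ is a global minimizer.
\end{Theorem}

\begin{proof}
These barriers are constructed in \cite{DJ} for $n=7$ and in \cite[Section 4]{FTW} for $7\le n\le100$. There $S$ is, for large $r$, the positive part of $rf(\theta)$ plus a positive harmonic function of degree $-\mu'$. Minimality follows by sliding the dilates of the two barriers, as in \cite{DJ}. We give explicit barriers for all $n\ge14$.

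(a) Take $\mu=n-4$ and put $h=-f'/f$. On $(0,\theta_0)$,
\begin{gather*}
p'=2(n-4)+(n-2)p\tan\theta-p^2,\qquad h'=n-1+(n-2)h\tan\theta+h^2,\\
\ell'=2(n-4)-(n-2)\sec^2\theta-p\ell ,
\end{gather*}
and all three functions vanish at $0$. The first two equations give $p\le2h$. The third and \eqref{angle} give $\ell>0$ on $(0,\theta_0]$. Therefore
\[
\tfrac12\cG'=(n-3)f^2\big(3(p+h)-(n-3)h\big)-\ell\,(pf-f')^2<0 .
\]

(b) The choice below is suggested by the quartic subcalibration in \cite{DP}. Regard $U$ as a function of $(s,x_n)$, and put $\hat s=(s^4+1)^{1/4}$, $y=s/\hat s$ and $S=U(\hat s,x_n)$. Since $\hat s'=y^3<1$, we have $|\nabla S|<1$ on the free boundary. Homogeneity and $\Delta U=0$ give $sU_{ss}=-(n-2)\sin^2\theta\,U_s$. With $U_s$ and $\theta$ evaluated at $(\hat s,x_n)$, it follows that
\[
\Delta S=\frac{U_s}{\hat s}(1-y^2)\Big[(n-2)\sin^2\theta\,(1+y^2+y^4)+3y^2(1+y^2)-(n-2)\Big]
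\]
in $\{S>0\}$. By \eqref{angle} the bracket is less than $14-n\le0$. The lower bound holds with $\mu'=3$.
\end{proof}

Fix $\mu$ and $\Psi$ as in (a). We use three results of De Silva, Jerison and Shahgholian \cite[Proposition 2.3, Lemma 2.6, Theorem 1.1]{DJS}.
\begin{itemize}
\item \emph{Comparison.} Two minimizers of $J$ in a ball that are ordered near its boundary are ordered inside.
\item \emph{Separation.} If $V\ge U$ minimizes $J$ in $B_\rho$ and $V\not\equiv U$ on $\cC\cap B_\rho$, then $V(0)>0$.
\item \emph{Foliation.} There are global minimizers $W^-\le U\le W^+$ with smooth free boundaries at distance $1$ from the origin. At infinity, each of $\pm(W^\pm-U)$ is asymptotic to a positive multiple of either $r^{-\gamma}\varphi$ or $r^{-\gamma'}\varphi$. The corresponding expansion holds for the free boundaries.
\end{itemize}
The next lemma is the analogue of strict minimality in the sense of Hardt and Simon \cite{HS}.

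\begin{Lemma}\label{slow}
Both $W^+$ and $W^-$ approach $U$ at the slower rate $r^{-\gamma}$.
\end{Lemma}

\begin{proof}
Suppose that $W^+$ has the rate $r^{-\gamma'}$, and put $S_\rho=\rho S(\cdot/\rho)$. Since $\mu'<\gamma'$, we have $S_\rho>W^+$ on $\spt W^+$ for large $\rho$. For $\rho$ bounded away from zero, the same inequality holds outside a fixed ball. Now decrease $\rho$. The strong maximum principle and Hopf's lemma exclude a first contact, so in the limit $U\ge W^+$. This is false. For $W^-$, argue in the same way with $(U-t\Psi)^+$ and $t\downarrow0$.
\end{proof}

We call $U$ and the dilates of $W^\pm$ the \emph{leaves}. By Lemma~\ref{slow}, they form a continuous family $(W_a)_{a\in\R}$ whose displacements satisfy
\begin{equation}\label{leaf}
-\zeta_a\,\p_sU=a\,r^{-\gamma}\varphi+o(r^{-\gamma})\qquad(r\to\infty).
\end{equation}
Here $W_0=U$, $W_a(0)>0$ for $a>0$, and $W_a$ vanishes near $0$ for $a<0$.

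\begin{Lemma}\label{below}
Let $D'$ agree with $\cC$ outside a ball. If $V$ is a minimizer in $D'$ and $V\le U+C(1+r)^{2-n}$, then $V\le U$.
\end{Lemma}

\begin{proof}
Let $a>0$. Then $V\le W_a$ outside a large ball $B$. The function $\min(V,W_a)$ competes with $V$, and $J(\min)+J(\max)=J(V)+J(W_a)$. So $\max(V,W_a)$ minimizes $J$ in $2B$. By comparison it equals $W_a$. Let $a\downarrow0$.
\end{proof}

\section{Constructing the boxes with a long neck}\label{sec:box}

\subsection{The boxes}
Fix a smooth even convex function $F$ with $F(0)>0$, $F'(s)>0$ for $s>0$, and $F(s)=s$ for $s\ge1$. Fix a nonzero function $\chi_0\in C_c^\infty((2,3))$ with $\chi_0\ge0$. For small $\tau,\e\ge0$ put
\[
\cC_\e=\{|\theta|<\theta_0-\e\},\qquad
D^{\tau,\e}=\big\{|x_n|<\tan(\theta_0-\e)\,(F(s)-\tau\chi_0(s))\big\}.
\]
These two sets agree outside $B_4$, and $F-\tau\chi_0$ is strictly increasing for $s>0$. We call $\cC_\e\setminus D^{\tau,\e}$ the \emph{dent}. Fix $r_1\in(0,1)$ such that $B_{8r_1}\subset D^{\tau,\e}$ for all small $\tau,\e$.

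For $\e>0$, truncate $\cC_\e$ and round off its rim. This gives a bounded connected $G$-invariant domain $P_\e$ that agrees with $\cC_\e$ in $B_1$ and has smooth boundary away from $0$. For large $L$, let $P=LP_\e$ and define the box
\[
D=(P\setminus B_5)\cup(D^{\tau,\e}\cap B_6).
\]
It is smooth, $G$-invariant and diffeomorphic to a ball.

Let $U_\e=r^\alpha f_\e(\theta)$ be the positive homogeneous harmonic function in $\cC_\e$ that vanishes on $\p\cC_\e$. Normalize $|f_\e'|=1$ at the boundary, and extend $U_\e$ by zero. Then $\alpha>1$, and $\alpha\to1$ as $\e\to0$.

Let $(\lambda_0,u_0)$ be the first Dirichlet eigenpair of $P$, normalized so that $u_0/U_\e\to1$ at the origin. Thus $u_0=L^\alpha\hat u(\cdot/L)$ with $\hat u$ independent of $L$. The numbers $\lambda_0$ and $M:=\int u_0^2$ are constant multiples of $L^{-2}$ and $L^{n+2\alpha}$. By Hopf's lemma and the expansion of $\hat u$ at the vertex,
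\begin{equation}\label{growth}
|\nabla u_0|^2+r^{-2}u_0^2\ge\kappa\,r^{2\alpha-2}\quad\text{in }P.
\end{equation}
For $c\in[1,2]$, a \emph{$c$-state} is a state in $D$ for $\Lambda=1/(c^2M)$. It satisfies $\int v^2=c^2M$.

From now on, $C$ and $\kappa$ are positive constants that may depend on $\tau,\e$, but not on $L$, on $c$ or on the state. The constants $C_n,\kappa_n$ depend only on $n$ and the fixed choices above. The length $L$ is always chosen last.

\subsection{The neck forces minimizers toward the cone}

\begin{Lemma}\label{apriori}
Fix $\tau,\e>0$. There is $R_1\ge6$ such that, for large $L$, every $c$-state $v$ with eigenvalue $\lambda$ satisfies
\[
\|\nabla(v-cu_0)\|_2\le C,\qquad|\lambda-\lambda_0|\le C/M,\qquad v>0\ \text{ in }D\setminus B_{R_1}.
\]
\end{Lemma}

\begin{proof}
Put $q(w)=\int(|\nabla w|^2-\lambda_0w^2)$ and $Z=\{v=0\}\cap D$. Cutting off $u_0$ between $\p B_4$ and $\p B_5$ gives a competitor with Rayleigh quotient at most $\lambda_0+C/M$. Minimality therefore gives
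\begin{equation}\label{qv}
q(v)\le C+|Z|.
\end{equation}

Write $v=ku_0+e$ with $e\perp u_0$ in $L^2$. Then $0\le k\le c$ and $e\in H^1_0(P\cup B_4)$. For large $L$ we have $q(e)\ge\kappa\|\nabla e\|_2^2$. Otherwise, after rescaling by $L$ and normalizing, a weak limit would be a first eigenfunction of $P_\e$ orthogonal to $\hat u$, since a point has zero capacity. Moreover,
\[
q(v)=q(e)-2k\int_{\p P\cap B_4}|\nabla u_0|\,e ,
\]
and the last integral is $O(\|\nabla e\|_2)$ by the trace and Sobolev inequalities. So \eqref{qv} yields
\begin{equation}\label{eZ}
\|\nabla e\|_2^2\le C(1+|Z|).
\end{equation}

Since $|Z|\le CL^n$ and $\alpha>1$, we get $\|e\|_2^2\le CL^{n+2}=o(M)$. Hence $k\ge1/2$ for large $L$. Almost everywhere on $Z$ we have $e=-ku_0$ and $\nabla e=-k\nabla u_0$. By \eqref{growth} and Hardy's inequality,
\[
|Z\setminus B_\rho|\le C\rho^{2-2\alpha}\|\nabla e\|_2^2\qquad(\rho\ge4).
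\]
Choosing $\rho$ large and using \eqref{eZ}, we obtain $\|\nabla e\|_2\le C$. Then $c^2-k^2=\|e\|_2^2/M\le CL^2/M$, so $(c-k)\|\nabla u_0\|_2\to0$. Also $|\lambda-\lambda_0|=|q(v)|/(c^2M)\le C/M$. This proves the first two assertions.

If the third fails, there are $L_j\to\infty$ and zeros $x_j\in D$ of states $v_j$ with $\rho_j=|x_j|\to\infty$. The functions $\hat v_j=\rho_j^{-\alpha}v_j(\rho_j\,\cdot)$ solve \eqref{EL} with $Q_j=\rho_j^{1-\alpha}\to0$. The point $x_j/\rho_j$ lies in a ball $B^j\subset D/\rho_j$ of fixed radius. The first assertion, Hardy's inequality and (R1) give $\hat v_j\ge\kappa$ on the concentric ball of half the radius. The largest concentric ball contained in $\{\hat v_j>0\}$ touches the free boundary inside $B^j$. A radial harmonic barrier at that point gives $Q_j\ge\kappa'>0$, a contradiction.
\end{proof}

\begin{Lemma}\label{trap}
Let $t,R>0$. For large $L$, every $c$-state satisfies
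\begin{equation}\label{upper}
v\le cU_\e+C_n(1+r)^{2-n}+t\quad\text{in }B_R.
\end{equation}
If $\tau,\e$ are small depending only on $t$, then for large $L$ also
\begin{equation}\label{lower}
v\ge cU_\e-t\Psi-t\quad\text{in }\cC_\e\cap B_R.
\end{equation}
\end{Lemma}

\begin{proof}
Let $L\to\infty$. By Lemma~\ref{apriori} and (R1), any sequence of states subconverges to a minimizer $V$ in $D^{\tau,\e}$, with $V-cU_\e\in L^{2n/(n-2)}$ for the limiting $c$. Outside $B_{R_1}$, the function $V$ is harmonic in $\cC_\e$. So $|V-cU_\e|$ is subharmonic outside $B_{R_1}$, and
\begin{equation}\label{decay}
|V-cU_\e|=O(r^{2-n}).
\end{equation}
It suffices to prove both bounds for $V$ without the last term.

The function $V$ is subharmonic. In $D^{\tau,\e}$, the measure $\Delta U_\e$ is a surface measure with density at most $C_n$ on a subset of $\p\cC_\e\cap B_2$. Its Newtonian potential is at most $C_n(1+r)^{2-n}$. The maximum principle in $D^{\tau,\e}$ gives the upper bound.

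For the lower bound, suppose that $t_*:=\sup_{\cC_\e}(cU_\e-V)/\Psi>t$. Since $\mu<n-2$, \eqref{decay} shows that the supremum is attained at some $x_0\ne0$. Put $\phi=cU_\e-t_*\Psi$, so that $\phi\le V$ with equality at $x_0$. For small $\tau$ the set $\{\phi\ge0\}$ misses the dent, so it lies in $D^{\tau,\e}$. If $V(x_0)>0$, the strong maximum principle gives $V=\phi$ on a component of $\{\phi>0\}$. We may then move $x_0$ to the boundary of that component. So assume $V(x_0)=\phi(x_0)=0$. At $x_0$,
\[
|\nabla\phi|^2=c^2r^{2\alpha-2}\cG_\e(\theta),\qquad\cG_\e=(\alpha+\mu)^2f_\e^2+(pf_\e-f_\e')^2 .
\]
The function $\cG_\e$ equals $1$ at $\pm(\theta_0-\e)$ and tends to $\cG$ in $C^1$ as $\e\to0$. Theorem~\ref{barriers}(a) and $\cG'(\theta_0)<0$ give $\cG_\e\ge1+\kappa_nf_\e$ for small $\e$.

If $|x_0|\ge1$, it follows that $|\nabla\phi(x_0)|>1$. If $|x_0|<1$, the equation $\phi(x_0)=0$ bounds both $|x_0|$ and $f_\e$ from below in terms of $t$. Then $|\nabla\phi(x_0)|>1$ once $\alpha$ is close enough to $1$. In both cases this contradicts the free boundary condition for $V$.
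\end{proof}

To describe states on all scales at once, we use the reference function
\[
\bar u=b(r)\,rf_\e(\theta)\ \text{ on }\cC_\e,\qquad b(r)=c\,(1+r^2)^{(\alpha-1)/2}.
\]
Note that $b\ge1$ and $0\le rb'/b\le\alpha-1$.

\begin{Proposition}\label{close}\hfill
\begin{enumerate}
\item Given $\omega>0$ and $r_0\in(0,r_1)$, the following holds if $c-1,\tau,\e$ are small. For each $R$ and all large $L$, every $c$-state is $\omega$-flat at all scales in $[r_0,r_1]$. It also has a displacement relative to $\bar u$, of size at most $\omega$, on $\{r_0\le r\le R\}$.
\item Given $\delta\in(0,1]$, if $\tau,\e$ are small and $L$ is large, every $(1+\delta)$-state is positive at $0$.
\item Given a small $\tau>0$, if $\e$ is small and $L$ is large, every $1$-state vanishes near $0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
In each part we take a sequence of counterexamples $v_j$. We choose $L_j$ so large that Lemma~\ref{trap} applies with $t_j\to0$, on balls as large as needed.

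(1) Here $c_j\to1$ and $\tau_j,\e_j\to0$. Every limit $V$ of $v_j$ is a minimizer in $D^{0,0}$ with $U\le V\le U+C_n(1+r)^{2-n}$. By Lemma~\ref{below}, $V=U$. By (R1) and (R2), the assertion holds on every fixed range of scales.

At scales $\rho_j\to\infty$ with $\rho_j\le R_j$, consider $v_j(\rho_j\,\cdot)/(\rho_jb(\rho_j))$. These functions solve \eqref{EL} with $Q_j=1/b(\rho_j)\le1$. On each fixed annulus they vanish outside $\cC_{\e_j}$, and they converge uniformly to $U$ by \eqref{upper} and \eqref{lower}. So (R2) applies again. The same rescalings of $\bar u$ converge to $U$ in $C^1$ up to the boundary, which proves (1).

(2) Every limit $V$ minimizes $J$ in $B_{r_1}$ and satisfies $V\ge(1+\delta)U$. By separation, $V(0)>0$.

(3) Here $\tau$ is fixed and we use only \eqref{upper}. Every limit $V$ is a minimizer in $D^{\tau,0}$, and $V\le U$ by Lemma~\ref{below}. The function $U-V$ is superharmonic in $\cC$ and positive on the dent, so it is positive in $\cC$. By Hopf's lemma, $V\le(1-\kappa)U$ near any given point of $\p\cC\setminus\{0\}$. The free boundary condition then shows that no such point in $B_{2r_1}$ lies in $\spt V$.

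Consequently $V\le U(\cdot-he_n)$ on $\{r_1/2\le r\le r_1\}$ for small $h>0$. By comparison, this holds in $B_{r_1}$. So $V$ vanishes near $0$. By (R1), so does $v_j$ for large $j$.
\end{proof}

\section{Proof of the main Theorem~\ref{main}}\label{sec:proof}

\subsection{Comparing two minimizers}
Let $v,v'$ be $c$-states for the same box and the same $c$, with eigenvalues $\lambda,\lambda'$. Put
\[
w=v-v',\qquad N=\|w\|_{L^2(B_{4R_1})}.
\]
We first show that the difference near the center controls the difference everywhere.

\begin{Lemma}\label{far}
For large $L$,
\[
\int_{\{r>3R_1\}}r^{-2}w^2\le CN^2,\qquad|\lambda-\lambda'|\le CN/M .
\]
\end{Lemma}

\begin{proof}
Let $\chi$ be a cutoff equal to $0$ on $B_{2R_1}$ and to $1$ outside $B_{3R_1}$. By Lemma~\ref{apriori}, the function $z=\chi w\in H^1_0(P)$ solves
\begin{equation}\label{zeq}
-\Delta z-\lambda z=(\lambda-\lambda')\chi v'+h .
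\end{equation}
Here $h$ is supported in $\overline B_{3R_1}$, and $\|h\|_2\le C(N+|\lambda-\lambda'|)$ by Caccioppoli's inequality. Write $z=ku_0+z^\perp$ with $z^\perp\perp u_0$.

The normalization gives $\int w(v+v')=0$, so $\int z(v+v')=O(N)$. We also have $\|v+v'-2cu_0\|_2\le CL$ and $\|z\|_2\le CL\|\nabla z\|_2$. Hence
\[
|k|M\le C(N+L^2\|\nabla z\|_2).
\]
In particular, $|k|+\|\nabla(ku_0)\|_2=o(N+\|\nabla z\|_2)$ as $L\to\infty$.

Test \eqref{zeq} with $u_0$. Since $\int\chi v'u_0\ge M/2$ and $|\lambda-\lambda_0|M\le C$, we get
\[
|\lambda-\lambda'|M\le C(N+|k|)\le C(N+\|\nabla z\|_2).
\]
Now test \eqref{zeq} with $z$. Using the spectral gap of $P$, Hardy's inequality and $L^2=o(M)$, we obtain
\[
\kappa\|\nabla z^\perp\|_2^2\le q(z)\le CN\|\nabla z\|_2+o(\|\nabla z\|_2^2).
\]
Thus $\|\nabla z\|_2\le CN$. Both assertions follow, the first by Hardy's inequality.
\end{proof}

Next we use strict stability on the scales where both states are close to the cone.

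\begin{Lemma}\label{energy}
There is $\omega_0=\omega_0(n)>0$ with the following property. For small $\tau,\e>0$ there is $R=R(\tau,\e)>8R_1$ such that the following holds for large $L$ and every $\sigma\in(0,r_1]$. Suppose that $v,v'$ are $1$-flat at scale $\sigma$, and that they have displacements $\zeta,\zeta'$ relative to $\bar u$, of size at most $\omega_0$, on $\{\sigma/2\le r\le2R\}$. Then
\[
\int_{\cC_\e\cap\{2\sigma<r<1\}}r^{-2}(\zeta-\zeta')^2\le C_n\sigma^n,\qquad N^2\le C\sigma^n .
\]
\end{Lemma}

\begin{proof}
Put $d=\zeta-\zeta'$. With integrals over $\cC_\e\cap\{\sigma/2<r<2R\}$, define
\begin{gather*}
E_\lambda(\zeta)=\int\big(|D\Phi_\zeta^{-T}\nabla\bar u|^2+1-\lambda\bar u^2\big)\det D\Phi_\zeta,\\
\|\xi\|_b^2=\int b^2\big(|\nabla\xi|^2+r^{-2}\xi^2\big).
\end{gather*}
Below, $\xi$ and $\chi$ are Lipschitz functions supported in $\{\sigma\le r\le R\}$. They need not vanish on $\p\cC_\e$.

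\smallskip
\noindent\textbf{Step 1.} \emph{A variational inequality.}
By a change of variables, $E_\lambda(\zeta)$ is the integral of $|\nabla v|^2+1-\lambda v^2$ over the image of $\Phi_\zeta$. Since $v$ solves \eqref{EL} and is $C^1$ up to the boundary, the first variation is
\[
E_\lambda'(\zeta)[\xi]=\int_{\p\{v>0\}}(|\nabla v|^2-1)\,(e_s\cdot\nu)\ \xi\circ\Phi_\zeta^{-1},
\]
where $\nu$ is the inner normal and $e_s\cdot\nu>0$. The factor $|\nabla v|^2-1$ is nonnegative, and it vanishes off $\p D$.

If $\Phi_\zeta(x)\in\p D$, then $d(x)\le0$. Indeed, $\Phi_{\zeta'}(x)\in\overline D$ and $F-\tau\chi_0$ is strictly increasing. The same reasoning applies with $v$ and $v'$ exchanged. Hence
\begin{equation}\label{VI}
E'_\lambda(\zeta)[\chi^2d]\le0\le E'_{\lambda'}(\zeta')[\chi^2d].
\end{equation}

\noindent\textbf{Step 2.} \emph{For $\tilde\zeta$ of size at most $\omega_0$, we have $E_\lambda''(\tilde\zeta)[\xi,\xi]\ge\kappa_n\|\xi\|_b^2$.}
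Split the integrand as
\[
b^2\big(|D\Phi^{-T}\nabla\bar u/b|^2+1\big)\det D\Phi\ -\ (b^2-1)\det D\Phi\ -\ \lambda\bar u^2\det D\Phi .
\]
For fixed $R$ we have $\lambda R^2\to0$ as $L\to\infty$, so the third term contributes $o(\|\xi\|_b^2)$. The first two terms are smooth in $(\tilde\zeta/r,\nabla\tilde\zeta)$, with third derivatives at most $C_nb^2$. At the cost of an error $C_n\omega_0\|\xi\|_b^2$, we may therefore take $\tilde\zeta=0$.

Identify $\cC_\e$ with $\cC$ by rescaling $\theta$. Then $\nabla\bar u/b=\nabla U+O(\e)$ and $r|\nabla b|/b=O(\e)$. Up to an error $C_n\e\|\xi\|_b^2$, the first term thus contributes the second variation of $J$ at $U$ along the displacement $b\xi$. This is twice the left side of \eqref{stable} with $\psi=-b\xi\,\p_sU$ (see \cite{JS}). It is at least $\kappa_n\|\xi\|_b^2$, because $\p_sU$ is positive and homogeneous of degree zero.

For the second term, note that $s^{n-2}\det D\Phi_{\tilde\zeta}=\p_s(s+\tilde\zeta)^{n-1}/(n-1)$. Each ray in the direction $e_s$ meets $\cC_\e$ in a half-line $\{s>s_0\}$, and contributes
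\[
-(n-2)\int_{s_0}^\infty(b^2-1)\,\p_s(s^{n-3}\xi^2)\,ds .
\]
This is nonnegative after an integration by parts, since $b\ge1$ and $\p_sb\ge0$. The claim follows for small $\omega_0$ and $\e$.

\smallskip
\noindent\textbf{Step 3.} \emph{Cutoffs.}
Let $\mathcal B=\int_0^1E_\lambda''(\zeta'+td)\,dt$. This is a symmetric form in $(\xi,\nabla\xi)$, so
\[
\mathcal B[\chi d,\chi d]\le\mathcal B[d,\chi^2d]+C_n\int b^2d^2|\nabla\chi|^2 .
\]
Let $\chi$ rise linearly from $0$ to $1$ on $[\sigma,2\sigma]$, equal $1$ on $[2\sigma,8R_1]$, and fall to $0$ linearly in $\log r$ on $[8R_1,R]$. By \eqref{VI},
\[
\mathcal B[d,\chi^2d]\le\big(E'_{\lambda'}(\zeta')-E'_\lambda(\zeta')\big)[\chi^2d]\le C(R)\,|\lambda-\lambda'|\,\|\chi d\|_b .
\]

On $\{\sigma<r<2\sigma\}$ we have $|d|\le C_n\sigma$. On $\{8R_1<r<R\}$ both states fill the box and have $s$-derivative comparable to $b$, so $b|d|\le C_n|w\circ\Phi_\zeta|$. Step 2 and Lemma~\ref{far} give
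\begin{equation}\label{absorb}
\|\chi d\|_b^2\le C_n\sigma^n+\Big(\frac{C}{\log^2(R/8R_1)}+\frac{C(R)}{M^2}\Big)N^2 .
\end{equation}
Conversely, $|w|\le2\sigma$ in $B_{8\sigma}$, and $|w|\le C_nb|d(x)|$ at the points $\Phi_\zeta(x)$ and $\Phi_{\zeta'}(x)$. These points cover the rest of $\spt w\cap B_{4R_1}$. Hence
\[
N^2\le C\big(\sigma^{n+2}+\|\chi d\|_b^2\big),
\]
with $C$ independent of $R$. Choose $R$ large and then $L$ large. The last term of \eqref{absorb} is then absorbed, and $\|\chi d\|_b^2\le C_n\sigma^n$. Both assertions follow.
\end{proof}

\subsection{Blow-up at the first non-flat scale}
We need a rigidity statement of the type proved by Simon and Solomon \cite{SS} for minimal hypersurfaces, and by Engelstein, Restrepo and Zhao \cite{ERZ} for the one-phase problem. The version below has a short proof.

\begin{Lemma}\label{liouville}
There is $\eta_0=\eta_0(n)>0$ with the following property. Let $V$ be a global minimizer that is $\eta_0$-flat at all scales $\rho\ge1$, and let $\zeta$ be its displacement. If
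\[
\sup_{T\in G}\int_{\cC\cap\{r>2\}}r^{-2}(\zeta-\zeta\circ T)^2<\infty,
\]
then $V$ is a leaf.
\end{Lemma}

\begin{proof}
By (R2), $\zeta$ is small in the scale-invariant $C^3$ norm. It solves the elliptic boundary value problem
\[
\cN(\zeta):=\big(\Delta V,\ \tfrac12(|\nabla V|^2-1)\big)\circ\Phi_\zeta=0,
\]
where the second component is restricted to $\p\cC$. The linearization at $0$ is $\xi\mapsto\cL(-\xi\,\p_sU)$.

The difference of the solutions $\zeta$ and $\zeta\circ T$ solves a linear problem. Elliptic estimates on dyadic annuli give $\zeta-\zeta\circ T=O(r^{-(n-2)/2})$, with the corresponding bounds on derivatives. The same holds for $\zeta-\bar\zeta$, where $\bar\zeta$ is the average of $\zeta$ over $G$.

Let $X_\beta$ be the space of $G$-invariant functions on $\overline\cC\setminus\{0\}$ that are $O(r^\beta)$ in the scale-invariant $C^{2,1/2}$ norm. Let $Y_\beta$ be the corresponding space of data. By the theory of elliptic problems on cones \cite{MP}, $\cL:X_\beta\to Y_\beta$ is an isomorphism unless $\beta$ is the degree of a homogeneous invariant solution. Moreover, the inverses for two weights differ by homogeneous solutions of intermediate degree.

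Let $\psi$ be $-\bar\zeta\,\p_sU$, cut off to vanish for $r\le4$. Then $\psi\in X_1$ and
\[
(\cL+\mathcal P)\psi\in Y_\beta\quad\text{for all }\beta\ge-\tfrac{n-2}2 .
\]
Here $\mathcal P$ is the invariant operator obtained from $\int_0^1(D\cN(t\bar\zeta)-D\cN(0))\,dt$, cut off in the same way. Its norm tends to zero with $\eta_0$.

Put $\beta_1=-\gamma+\frac14$. By \eqref{gap}, the Neumann series for $(\cL+\mathcal P)^{-1}$ gives the same result with the weights $1$ and $\beta_1$. So $\psi\in X_{\beta_1}$. The quadratic term $\mathcal P\psi$ then lies in $Y_{2\beta_1-1}$, and $2\beta_1-1<-\gamma$. Thus $\cL\psi\in Y_\beta$ for some $\beta\in(-\frac{n-2}2,-\gamma)$. By \eqref{gap} again, there is $a\in\R$ with
\[
-\zeta\,\p_sU=a\,r^{-\gamma}\varphi+o(r^{-\gamma}).
\]
If $a'<a<a''$, then \eqref{leaf} gives $W_{a'}\le V\le W_{a''}$ outside a ball. By comparison this holds everywhere, so $V=W_a$.
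\end{proof}

Fix $\eta\le\min(\eta_0,1)$ so small that (R2) holds with $\omega=\omega_0/2$.

\begin{Proposition}[No jump]\label{nojump}
There is $\delta>0$ such that the following holds for $0<\tau,\e\le\delta$ and large $L$. If $c\in[1,1+\delta]$ and $v,v'$ are $c$-states, then one of the following occurs:
\begin{enumerate}
\item[(i)] $v$ and $v'$ are both positive at $0$;
\item[(ii)] $v$ and $v'$ both vanish near $0$;
\item[(iii)] $v=v'$, and this function is $\eta$-flat at every scale in $(0,r_1]$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Otherwise there are counterexamples $v_j,v_j'$ with $c_j\to1$, with $\tau_j,\e_j\to0$, and with $L_j$ as large as we wish. Let $\sigma_j$ be the infimum of the $\sigma>0$ such that both functions are $\eta$-flat at all scales in $[\sigma,r_1]$. By Proposition~\ref{close}(1), $\sigma_j\to0$. The same proposition and (R2) show that, for large $j$, Lemma~\ref{energy} applies with every positive $\sigma\in[\sigma_j,r_1]$.

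If $\sigma_j=0$, then letting $\sigma\to0$ gives $N=0$. So $v_j=v_j'$ by Lemma~\ref{far}, and (iii) holds. We may therefore assume $\sigma_j>0$.

By (R1), the functions $v_j(\sigma_j\,\cdot)/\sigma_j$ and $v'_j(\sigma_j\,\cdot)/\sigma_j$ subconverge to global minimizers $V$ and $V'$. Both are $\eta$-flat at all scales $\rho\ge1$. Let $\zeta,\zeta'$ be their displacements. The first estimate in Lemma~\ref{energy} is scale invariant, so Fatou's lemma gives
\begin{equation}\label{finite}
\int_{\cC\cap\{r>2\}}r^{-2}(\zeta-\zeta')^2\le C_n .
\end{equation}

For $T\in G$, the function $v_j\circ T$ is also a $c_j$-state, and it is flat at the same scales as $v_j$. So the bound \eqref{finite} also holds for the pairs $(\zeta,\zeta\circ T)$ and $(\zeta',\zeta'\circ T)$. By Lemma~\ref{liouville}, $V=W_a$ and $V'=W_{a'}$ for some $a,a'$. Since $\gamma<\frac{n-2}2$, \eqref{leaf} and \eqref{finite} force $a=a'$.

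If $a=0$, then the convergence of the functions and of their supports makes $v_j$ and $v'_j$ $\eta$-flat at all scales in $[\sigma_j/2,\sigma_j]$. This contradicts the choice of $\sigma_j$. If $a>0$, then (i) holds for large $j$. If $a<0$, then (ii) holds for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\delta$ from Proposition~\ref{nojump}. Choose $\tau$, then $\e$, and then $L$, so that Proposition~\ref{nojump} and all parts of Proposition~\ref{close} apply. This fixes the box $D$. Define
\begin{align*}
A&=\{c\in[1,1+\delta]:\ v(0)=0\text{ for some $c$-state }v\},\\
B&=\{c\in[1,1+\delta]:\ 0\in\spt v\text{ for some $c$-state }v\}.
\end{align*}
These sets cover the interval, and they are closed by (R1). By Proposition~\ref{close}, $1\in A$ and $1+\delta\in B$. So there is $c\in A\cap B$.

Choose $c$-states $u,u'$ with $u(0)=0$ and $0\in\spt u'$. Alternatives (i) and (ii) fail for this pair. Hence $u=u'$, the origin lies on the boundary of $\Omega:=\{u>0\}$, and $u$ is $\eta$-flat at all small scales. Alternatives (i) and (ii) then fail for $u$ and any other $c$-state. So $u$ is the only $c$-state, and in particular it is $G$-invariant.

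Thus $\Omega$ is the unique minimizer of $\lambda_1+\Lambda|\cdot|$ for $\Lambda=1/(c^2M)$. It is therefore the unique solution of \eqref{FK} for $m=|\Omega|$, and $m<|D|$ by flatness.

Every blow-up of $u$ at $0$ is a $G$-invariant global minimizer, is $\eta$-flat at all scales, and has $0$ on its free boundary. By Lemma~\ref{liouville} it is a leaf, and so it equals $U$. Since $U$ is not a half-space solution, the origin is a singular point.

Finally, the free boundary lies in $\overline B_{R_1}$ by Lemma~\ref{apriori}. Away from the origin it is flat, so it is smooth by (R2) and higher regularity.
\end{proof}

\section{Open problems}

\noindent\textbf{1. About larger singular sets.}
For $n>7$, can a solution of \eqref{FK} have a singular set of dimension $n-7$? One may try to rotate the seven-dimensional lens about a distant axis. This destroys the reflection in $x_n$, which we used in \eqref{gap} to exclude translations of the vertex.

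\medskip
\noindent\textbf{2. About convex boxes.}
Our construction depends on the concave faces of the lens. Is the free boundary always smooth when $D$ is convex?

\medskip
\noindent\textbf{3. About higher eigenvalues.}
Can a set minimizing $\lambda_k$ among all subsets of $\R^n$ of given volume have a singularity modelled on $U$? In that problem there is no box with which to build a neck.

\end{document}
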